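# SPECTRAL GAPS AND RARE EVENTS IN REVERSIBLE MARKOV RENEWAL POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

Consider a stationary lazy reversible Markov chain with relaxation time $\tau$, on any state space, and a set with mean hitting time $m$. We prove that, for every $n$, the number of visits to the set in $n$ steps is within total variation distance $C\tau/m$ of an explicit compound Poisson distribution, where $C$ is an absolute constant. When $\tau/m$ is below an absolute threshold, the distance to the corresponding compound binomial distribution is at most $C\tau/\sqrt{m(m+n)}$. No regeneration is needed, and there is no condition on the clump sizes. The bounds are proved for a class of reversible Markov renewal point processes. In continuous time they hold for Markov-modulated Poisson processes and for occupation times, and extend the Aldous–Brown inequality from the hitting time of a set to the whole distribution of the time spent there. Their order is attained by a two-state chain, and they fail without reversibility.

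**1. Introduction.** According to the Poisson clumping heuristic of Aldous (1989), a Markov process which relaxes quickly visits a rare set in nearly independent clumps. The number of visits should therefore be approximately compound Poisson. This paper determines the error of that approximation for reversible processes.

Erhardsson (1999, 2004) obtained total variation bounds for Harris recurrent chains and for finite-state Markov renewal point processes (MRPPs). Those bounds have two limitations. First, the process must regenerate often, either at a single state or, in the second paper, at a strong memoryless time. An infinite spin system may relax quickly and yet never regenerate. Second, the bounds contain the Stein constant of Barbour, Chen and Loh (1992), whose general estimate is exponential in the expected number of clumps. The bounds in Erhardsson (2004) are uniform in time only if most clumps consist of one point.

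For the *first* visit of a reversible chain in continuous time, neither limitation arises. If $\tau$ is the relaxation time, $T_B$ the hitting time of $B$ from stationarity and $m=\mathbb E(T_B)$, then Aldous and Brown (1992) showed that
$$\sup_{t\ge0}|\mathbb P(T_B>t)-e^{-t/m}|\le\tau/m.$$
This controls one probability, namely that the time $A_t$ spent in $B$ during $(0,t]$ is zero. We show that the same ratio controls all probabilities concerning $A_t$. There is an explicit measure $\pi$ of mass $1/m$ such that
$$d_{\rm TV}(\mathscr L(A_t),{\rm POIS}(t\pi))\le\frac{C\tau}{m}\cdot\frac1{\sqrt{1+t/m}}\qquad\forall t\ge0,$$
whenever $\tau<c_0m$. Here $C$ and $c_0$ are absolute constants. So the bound is not only uniform in time, but decreases as clumps accumulate. The main result, Theorem 7.1, is the corresponding bound for the number of points of a reversible MRPP. The bounds for occupation times and for visits of lazy chains follow from it.

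The proof runs as follows. We approximate the counting process by the random walk which needs the same mean time to reach each level. The spectral method of Nagaev (1957) compares the two generating functions pointwise. To pass to total variation one must add contributions from all dyadic scales of the clump size, and the number of scales is unbounded. We sum them by means of a maximal inequality for solutions of a killed Poisson equation, the supremum being over the strength of the killing. It uses both the spectral gap and the positivity of transition probabilities. It is combined with a Pólya-type criterion and with an estimate in the spirit of the smooth perturbations of Kato (1966). This proves the bound at a slightly randomized time, and a separate argument removes the randomization.

Among related work, Aldous and Brown (1993) treat Poisson approximation for reversible chains, and Berestycki, Hermon and Teyssier (2026) refine the hitting time inequality. Total variation bounds for counts are given by Xia and Zhang (2009) for two-state chains, by Barbour and Lindvall (2006) using returns to a fixed state, and by Gallo, Haydn and Vaienti (2021) under $\phi$-mixing. Golowich (2022) and Chiclana and Peres (2022) study expander walks in the Gaussian regime. See also the survey by Čekanavičius and Novak (2022). We know of no earlier compound Poisson bound which is uniform in time and depends only on $\tau/m$. Unlike Erhardsson's results, ours require reversibility, and we do not compute the constants.

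Section 2 fixes notation, and Section 3 constructs the approximating distribution. Section 4 contains the maximal inequality, which is applied to generating functions in Section 5. Section 6 deals with small changes of time. The error bounds are proved in Section 7. Section 8 gives applications and examines sharpness.

**2. Basic notation.** The letters $C,c$ denote positive absolute constants, which may change from line to line. We write $\mathbb Z_+=\{0,1,\ldots\}$, $\mathscr L(X)$ for the law of $X$, and $d_{\rm TV}(\nu_1,\nu_2)=\sup_A|\nu_1(A)-\nu_2(A)|$. The compound Poisson distribution with Lévy measure $\pi$ on $(0,\infty)$ is ${\rm POIS}(\pi)$.

On $L^2(\mu)$, the pairing $\langle f,g\rangle=\mu(fg)$ is bilinear, and $\|\cdot\|$ is the usual vector or operator norm. Put $\Pi f=\mu(f)$ and $Q=I-\Pi$. Absolute values, suprema and inequalities for vectors and matrices are entrywise.

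Let $\mathbb D=\{\theta\in\mathbb C:|1-\theta|\le1\}$. The generating function of a distribution $\nu$ on $\mathbb Z_+$ is written $\hat\nu(\theta)=\sum_k\nu\{k\}(1-\theta)^k$, $\theta\in\mathbb D$. The geometric distribution on $\{1,2,\ldots\}$ with mean $1+s$ is ${\rm Ge}_s$. Its generating function is $1-b_s(\theta)$, where
$$b_s(\theta)=\frac{\theta(1+s)}{1+\theta s}.$$

Put $\theta_r=1-e^{i\pi r}$, so that $2|r|\le|\theta_r|\le\pi|r|$ for $|r|\le1$. A function $f$ on $\mathbb D$ is identified with the 2-periodic function $r\mapsto f(\theta_r)$. For $F(r)=\sum_{k\in\mathbb Z}a_ke^{i\pi kr}$ and $0<\eta\le1$, define
$$\|F\|_*=\sum_k|a_k|,\qquad\|F\|_\eta=\inf\{\|\tilde F\|_*:\tilde F=F\text{ on }[-\eta,\eta]\}.$$
Both are submultiplicative, and $\|\hat\nu_1-\hat\nu_2\|_*=2d_{\rm TV}(\nu_1,\nu_2)$.

Fix a smooth $\chi$ equal to 1 on $[-1,1]$ and to 0 outside $(-2,2)$. For $|r|\le1$, let $\chi_\eta(r)=\chi(r/\eta)$ if $\eta\le\frac12$, and $\chi_\eta(r)=1$ otherwise. The Fourier transform of $\chi$ is a Schwartz function, so the coefficients of $\chi_\eta$ satisfy
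$$\sum a_k=1,\quad\sum|a_k|\le C,\quad\sum|ka_k|\le C/\eta,\quad\sum|a_k-a_{k-1}|\le C\eta.\tag{2.1}$$
In particular $\|\theta\|_\eta\le C\eta$. Hence $\|1-(1-\theta)^k\|_\eta\le Ck\eta$ for $k\ge 1$, and
$$\|b_s\|_\eta\le C\min\{1,\eta(1+s)\}\le Cb_s(\eta).\tag{2.2}$$

**3. The approximating distribution.** Let $P_0,P_1$ be sub-Markov kernels on a measurable space $S$ such that $P=P_0+P_1$ is a Markov kernel with stationary distribution $\mu$. Let $X_0\sim\mu$. Given the past, let $(X_k,\xi_k)\in A\times\{i\}$ with probability $P_i(X_{k-1},A)$. The times $k$ with $\xi_k=1$, marked by $X_k$, form a stationary MRPP in discrete time. Its number of points in $(0,n]$ is $W_n=\xi_1+\cdots+\xi_n$, with generating function
$$\phi_n(\theta)=\langle1,(P-\theta P_1)^n1\rangle.$$
The mean time to the first point is $m=\sum_{n\ge0}\mathbb P(W_n=0)$. We use two conditions.

C0. The operators $P_0$ and $P_1\ne0$ are self-adjoint and nonnegative definite on $L^2(\mu)$.

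C1. The number $\tau\ge1$ satisfies $\|P-\Pi\|\le1-1/\tau$.

THEOREM 3.1. *Assume* C0 *and* C1. *Write $P_1=L^*L$, with $L$ a bounded operator into a Hilbert space. Let $Z=\sum_{k\ge0}(P^k-\Pi)$ and $M=LZL^*$, and let $\sigma$ be the spectral measure of $M$ at the vector $L1$. Then $\int(1+s)^{-1}\sigma(ds)=1/m$, and*
$$\nu=\Big(1-\frac1m\Big)\delta_0+\pi,\qquad\text{where }\pi=\int_{[0,\infty)}{\rm Ge}_s\,\frac{\sigma(ds)}{1+s},$$
*is the unique distribution on $\mathbb Z_+$ such that $\sum_{n\ge0}\nu^{*n}=\sum_{n\ge0}\mathscr L(W_n)$. For $0<\theta\le1$,*
$$1-\hat\nu(\theta)=\int\frac{\theta\,\sigma(ds)}{1+\theta s}=\min\{\langle f,(I-P+\theta P_1)f\rangle:f\text{ real},\ \mu(f)=1\}.\tag{3.1}$$

PROOF. Let $\Psi(\theta)>0$ be the integral in (3.1). Put $y=(I+\theta M)^{-1}L1$ and $u=1-\theta ZL^*y$. Then $\mu(u)=1$, $Lu=y$ and
$$(I-P+\theta P_1)u=\theta\Pi L^*y=\Psi(\theta).$$
So $u$ attains the minimum, which equals $\Psi(\theta)$. The operator $P-\theta P_1$ is a nonnegative definite contraction with no nonzero fixed vector, so its powers tend strongly to 0. Telescoping gives $\sum_n\phi_n(\theta)=1/\Psi(\theta)$. The case $\theta=1$ identifies $m$, and then $1-\hat\nu=\Psi$ by the definition of $\nu$. Finally, $\sum_n\hat\nu^n=1/(1-\hat\nu)$, and this determines $\nu$. $\square$

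From here to the end of Section 6, we assume that C0 and C1 hold, that $S$ is finite and that $\mu$ has full support. We rescale by
$$h=\frac1{400\tau},\quad\varepsilon=\frac1{hm},\quad t=nh,\quad H=\frac{I-P}h,\quad V=\frac{P_1}h,\quad H_\theta=H+\theta V.$$
The eigenvalues of $H$ on $1^\perp$ are then at least 400. We also assume that $\varepsilon\le\varepsilon_0$, where $\varepsilon_0\le1/800$ is a sufficiently small absolute constant. The constants $C,c$ in the estimates used to choose $\varepsilon_0$ do not depend on it.

The measure $\kappa(ds)=\sigma(ds)/(h(1+s))$ has mass $\varepsilon$. For $\theta\in\mathbb D$ and $0\le r\le1$, put
$$\psi(\theta)=\int b_s(\theta)\,d\kappa,\qquad D(r)=\int b_s(r)^2\,d\kappa,\qquad\omega(r)=\int\frac{rs(1+s)}{(1+rs)^3}\,d\kappa.$$
Thus $\hat\nu=1-h\psi$. The function $D$ increases continuously from 0 to $\varepsilon$, and $D(r)/r^2$ is nonincreasing. By $b_s(r)\le1$, the Cauchy–Schwarz inequality, direct integration and (2.2),
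$$D(r)\le\psi(r)\le\sqrt{\varepsilon D(r)},\qquad\int_0^\eta\omega(r)\,dr\le D(\eta),\qquad\|\psi\|_\eta\le C\sqrt{\varepsilon D(\eta)}.\tag{3.2}$$

Let $G_q(\theta)=(H_\theta+q)^{-1}$ when it exists. For $|1+hq|>1$,
$$G_q(\theta)=h\sum_{k\ge0}(1+hq)^{-k-1}(P_0+(1-\theta)P_1)^k.\tag{3.3}$$
Write $R_r=G_1(r)$ for $0\le r\le1$. If $\Gamma$ is geometric on $\mathbb Z_+$ with mean $1/h$ and independent of the process, then $\langle1,R_r1\rangle=\mathbb E((1-r)^{W_\Gamma})$.

Let $K_q(\theta)$ be the inverse of $Q(H_\theta+q)Q$ on $1^\perp$, extended by 0 on constants. It is used in two cases: for $|q|\le1$ and $\theta\in\mathbb D$, and for $\theta\in[0,1]$ and $q$ in
$$\mathbb A=\{q:1-h\le|1+hq|\le1+h\}.$$
Its existence in these cases is shown in the next proof. Define
$$g_q=-\theta K_qV1,\qquad u_q=1+g_q,\qquad\psi_q=\theta\langle V1,u_q\rangle.$$
Then $\mu(g_q)=0$, and
$$(H_\theta+q)u_q=q+\psi_q,\qquad g_q=(I-qK_q)g_0,\qquad\psi_q-\psi_0=q\langle g_q,g_0\rangle.\tag{3.4}$$
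The last identity follows by pairing the first with $u_0$. The proof of Theorem 3.1, with $L=P_1^{1/2}$, shows that $\psi_0=\psi$, $M=V^{1/2}K_0(0)V^{1/2}$ and
$$g_0(\theta)=-\theta K_0(0)V^{1/2}(I+\theta M)^{-1}V^{1/2}1.\tag{3.5}$$
When $G_q$ also exists, (3.4) gives
$$\langle1,G_q1\rangle=\frac1{q+\psi_q},\qquad G_q1=\langle1,G_q1\rangle u_q.\tag{3.6}$$
For a matrix $T$, let
$$[T]_\theta=\|T\|+|\theta|^{1/2}(\|V^{1/2}T\|+\|TV^{1/2}\|)+|\theta|\,\|V^{1/2}TV^{1/2}\|.$$

LEMMA 3.2. *Let $\theta\in\mathbb D$, $0<r\le1$ and $\rho=1/200$.*

(i) *If $|q|\le1$, then $[K_q(\theta)]_\theta\le C$. Whenever $G_q(\theta)$ exists,*
$$[G_q(\theta)]_\theta\le C(1+|q|)^2(1+\|G_q(\theta)\|).$$

(ii) *If $r/2\le|\theta|\le\pi r$, then $\|g_0(\theta)\|^2\le CD(r)$ and*
$$r\|g_0'(\theta)\|^2+r^2\|V^{1/2}g_0'(\theta)\|^2\le C\omega(r).$$

(iii) *If $q\in\mathbb A$, then $|\psi_q(r)-\psi(r)|\le|q|D(r)$. Also,*
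$$1-\langle1,R_r1\rangle\le2\psi(r),\qquad\|1-R_r1\|^2\le CD(r).$$

(iv) *We have $\|R_0-\Pi\|\le\rho$ and $\|R_0-R_1\|\le\rho$. If $|1+hp|=1+h$, then $|G_p(r)|\le R_r$ and $\|G_p(\theta)-\Pi/p\|\le3\rho$.*

PROOF. (i) Since $\operatorname{Re}\theta\ge0$, we have $|x+\theta y|\ge(x+|\theta|y)/\sqrt2$ for $x,y\ge0$. So for $f\perp1$ and $|q|\le1$,
$$|\langle\bar f,(H_\theta+q)f\rangle|\ge\tfrac12(\|f\|^2+|\theta|\,\|V^{1/2}f\|^2).$$
Thus $K_q$ exists. Taking $f=K_q(x+|\theta|^{1/2}V^{1/2}y)$ for arbitrary vectors $x,y$ gives the first bound. The same argument gives $[G_1]_\theta\le C$. Now use
$$G_q=G_1+(1-q)G_1^2+(1-q)^2G_1G_qG_1.$$

(ii) The spectral measure of $M$ at $V^{1/2}1$ is $(1+s)\kappa(ds)$. By (3.5), the squared norms of $H^{1/2}g_0$, $H^{1/2}g_0'$ and $V^{1/2}g_0'$ are the integrals against this measure of
$$\frac{|\theta|^2s}{|1+\theta s|^2},\qquad\frac s{|1+\theta s|^4},\qquad\frac{s^2}{|1+\theta s|^4}.$$
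Use $|1+\theta s|\ge c(1+rs)$. For $\theta=r$ we get, more precisely, $\|g_0(r)\|^2\le D(r)/400$.

(iii) The eigenvalues $x$ of $QH_rQ$ on $1^\perp$ lie in $[400,1/h]$, and
$$|x+q|=|(1+hq)-(1-hx)|/h\ge x-1.$$
So $K_q(r)$ exists and $\|g_q(r)\|\le2\|g_0(r)\|$. The first bound follows from (3.4). In particular $0\le\psi_1(r)\le2\psi(r)$. The other bounds follow from (3.2) and $1-R_r1=(\psi_1-g_1)/(1+\psi_1)$.

(iv) As in (iii), $\|G_p(0)-\Pi/p\|\le1/400$. Both $E=R_0-R_1$ and $R_0-E$ are nonnegative definite, so
$$\|E\|\le\|E^{1/2}\Pi\|^2+\|E^{1/2}Q\|^2\le2\varepsilon+1/400\le\rho.$$
Expanding (3.3) in powers of $1-\theta$ gives $|G_p(r)|\le R_r$ and $|G_p(\theta)-G_p(0)|\le2E$. $\square$

LEMMA 3.3. *For $0<\eta\le1$, $\|(1-\chi_\eta)\hat\nu^n\|_*\le Ce^{-ctD(\eta)}$.*

PROOF. We may assume $\eta\le\frac12$. Let $\beta_s={\rm Ge}_s$ if $s>1$, and let $\beta_s$ be uniform on $\{0,1\}$ otherwise. Then $\nu\ge h\int\beta_s\,d\kappa$. Each $\beta_s$ is log-concave, with variance at least $(1+s)^2/16\ge b_s(\eta)^2/(16\eta^2)$.

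Log-concavity on $\mathbb Z$ is preserved by convolution, and a log-concave distribution with variance $v$ has largest atom at most $v^{-1/2}$; see Corollary 4.3 and Theorem 1.1 in Bobkov, Marsiglietti and Melbourne (2022). By unimodality, such a distribution $\beta$ satisfies $\|\theta\hat\beta\|_*\le2v^{-1/2}$. By (2.1),
$$\|(1-\chi_{\eta/2})\hat\beta\|_*\le C\min\{1,(\eta^2v)^{-1/2}\}.$$

Generate $k$ independent variables with law $\nu$, drawing each from $\beta_s$ with probability $h\kappa(ds)$ and from the remaining part of $\nu$ otherwise. Let $\Lambda$ be the sum of $b_s(\eta)^2$ over the parameters used. It has mean $khD(\eta)$ and variance at most its mean. Conditioning on these choices and using Chebyshev's inequality,
$$\|(1-\chi_{\eta/2})\hat\nu^k\|_*\le C\,\mathbb E(\min\{1,\Lambda^{-1/2}\})\le C(khD(\eta))^{-1/2}.$$
This is at most $\frac12$ for some $k\le C/(hD(\eta))$. Since $\chi_{\eta/2}=0$ wherever $\chi_\eta\ne1$, submultiplicativity gives the bound $C2^{-\lfloor n/k\rfloor}$. $\square$

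**4. A maximal inequality.** For each $r\le\eta$ we have $\|g_q(r)\|^2\le D(\eta)$. The next theorem moves the supremum over $r$ inside the norm.

THEOREM 4.1. *For $q\in\mathbb A$ and $0<\eta\le1$,*
$$\Big\|\sup_{0\le r\le\eta}|g_q(r)|\Big\|\le C(1+|q|)\sqrt{D(\eta)}.$$

PROOF. Define $p$ by $1+hp=(1+h)(1+hq)/|1+hq|$. Then $|p-q|\le2$ and $|p|\ge1$. Let
$$w(r)=rG_p(r)V1=1-pG_p(r)1,\qquad f_k(r)=(QG_p(r))^kQw(r).$$
By (3.4), $(H_r+p)g_q=(p-q)g_q+\psi_q-rV1$. Apply $QG_p(r)$, whose norm is at most $3\rho$, and iterate. This gives
$$g_q=-(1+\psi_q/p)\sum_{k\ge0}(p-q)^kf_k.$$
The scalar factor is bounded, by Lemma 3.2(iii). Put $f_k^*=\sup_{r\le\eta}|f_k(r)|$ and $a=|p|\,\|1-R_\eta1\|$. By Lemma 3.2(iii) again, it suffices to prove
$$\|f_l^*\|\le C4^{-l}a\qquad\forall l\ge0.\tag{4.1}$$

For an interval $J\subset[0,\eta]$, define
$$d_{k,J}=\int_J|f_k'(r)|\,dr,\qquad E_J=\int_JR_rVR_r\,dr.$$
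Since $R_r'=-R_rVR_r$, we have $0\le E_{[0,\eta]}=R_0-R_\eta\le R_0-R_1$. Also $|G_p(r)|\le R_0$ and $|G_p'(r)|\le R_rVR_r$. Hence $\int_0^\eta|w'|\le|p|(1-R_\eta1)$, and
$$d_{k+1,J}\le(I+\Pi)(R_0d_{k,J}+E_Jf_k^*).\tag{4.2}$$
All the functions $w,f_k$ vanish at 0. It follows that $\|f_k(r)\|\le(3\rho)^ka$ and $f_k^*\le d_{k,[0,\eta]}$. By induction in (4.2), $\|d_{k,[0,\eta]}\|\le2\cdot3^ka$.

Fix $l$ and let $N=12^l$. Divide $[0,\eta]$ into $N^2$ intervals $J$, each satisfying
$$\sum_{k\le l}\mu(d_{k,J})\le3^{l+1}a/N^2.$$
Put $O_k=(\sum_J\|d_{k,J}\|^2)^{1/2}$. Comparing $f_k(r)$ with its value at the left endpoint of the interval containing $r$, we get
$$\|f_k^*\|\le N(3\rho)^ka+O_k.\tag{4.3}$$

Nonnegative vectors satisfy $\sum_J\|x_J\|^2\le\|\sum_Jx_J\|^2$. So $O_0\le2a$ and $\sum_J\|E_Jf_k^*\|^2\le\rho^2\|f_k^*\|^2$. Moreover, $\|R_0d_{k,J}\|\le\mu(d_{k,J})+\rho\|d_{k,J}\|$. For $k<l$, (4.2) and (4.3) now give
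$$\begin{aligned}O_{k+1}&\le2(3^{l+1}a/N+\rho O_k+\rho\|f_k^*\|)\\&\le4\rho O_k+2\rho N(3\rho)^ka+2\cdot3^{l+1}a/N.\end{aligned}$$
Therefore $O_l\le(2+2N)(4\rho)^la+4\cdot3^{l+1}a/N$. Since $48\rho<\frac14$, this and (4.3) prove (4.1). $\square$

REMARK 4.1. Theorem 4.1 will be used as follows. Suppose that $|f(r)|\le f^*$ for all $r\le\eta$. Since $V$ and $R_r$ have nonnegative entries,
$$\int_0^\eta\|V^{1/2}R_rf(r)\|^2dr\le\int_0^\eta\langle f^*,R_rVR_rf^*\rangle\,dr\le\langle f^*,(R_0-R_1)f^*\rangle.\tag{4.4}$$
Using only $\sup_r\|f(r)\|$ and $\|V^{1/2}R_r\|^2\le C/r$ would lose a constant on each dyadic interval.

**5. Generating functions.** We start with a form of the classical quasi-convexity criterion for absolute convergence of Fourier series.

LEMMA 5.1. *Let $F(r)=\sum_{k\ge0}a_ke^{i\pi kr}$ be smooth, with $F(0)=0$. Then $\|F\|_*\le\int_{-1}^1|rF''(r)|\,dr$. If*
$$\sup_{|r|\le u}|F(r)|+\int_{-u}^u|rF''(r)|\,dr\le D(u)\qquad\forall u\in(0,1],$$
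*then $\|F\|_\eta\le CD(\eta)$ for all $\eta\in(0,1]$.*

PROOF. Let $F_+(r)=F(r)+F(-r)$. For $k\ge1$, two integrations by parts give
$$a_k=\int_0^1F_+''(r)\frac{1-\cos\pi kr}{(\pi k)^2}\,dr.$$
The fractions sum to at most $r/2$, and $|a_0|\le\sum_{k\ge1}|a_k|$. This proves the first claim.

For the second, use $uF'(u)=F(u)+\int_0^urF''$ and $\int_0^u|F'|\le u|F'(u)|+\int_0^ur|F''|$, and their analogues on $[-u,0]$. They give $\int_{-u}^u|F'|\le CD(u)$. The weight $v(r)=(1+\theta_r/\eta)^{-3}$ has only nonnegative frequencies, and $|v^{(j)}(r)|\le C\eta^3(\eta+|r|)^{-3-j}$ for $j\le2$. Apply the first claim to $Fv$, and split the integral at the points $|r|=2^i\eta$:
$$\|Fv\|_*\le C\sum_{i\ge0}8^{-i}D(\min\{1,2^i\eta\})\le CD(\eta).$$
Finally, $\|1/v\|_\eta\le(1+\|\theta\|_\eta/\eta)^3\le C$. $\square$

LEMMA 5.2. *If $|q|=1$, then $\|\psi_q-\psi\|_\eta\le CD(\eta)$ for all $\eta\in(0,1]$.*

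PROOF. Put $\Delta=\psi_q-\psi$ and $y=g_q-g_0=-qK_qg_0$. By (3.4), $y=R_r(y+\Delta-qg_q)$ at the real argument $r$. Theorem 4.1, Lemma 3.2(iii) and (4.4) give
$$\int_0^\eta\|V^{1/2}y(r)\|^2dr\le CD(\eta).\tag{5.1}$$

Let $\theta=\theta_{\pm r}$, where $0<r\le1$. By the resolvent identity,
$$y(\theta)=-qK_q(\theta)(g_0(\theta)-g_0(r))+(I-(\theta-r)K_q(\theta)V)y(r).$$
Lemma 3.2(ii) applies along the segment from $r$ to $\theta$, so $\|g_0(\theta)-g_0(r)\|^2\le Cr\omega(r)$. By Lemma 3.2(i),
$$\|V^{1/2}y(\theta)\|^2\le C\omega(r)+C\|V^{1/2}y(r)\|^2.\tag{5.2}$$

Differentiation of (3.4) in $\theta$ gives $g_q'=-K_qVu_q$ and $\psi_q'=\langle u_q,Vu_q\rangle$. Hence $\psi_q''=-2\langle Vu_q,K_qVu_q\rangle$. With $x=K_qVu_0=-(I-qK_q)g_0'$, we obtain
$$-\tfrac12\Delta''=\langle Vy,K_qVy\rangle+2\langle Vy,x\rangle+q\langle g_0',x\rangle.$$
By Lemma 3.2(i) and (ii), $r\|x\|^2+r^2\|V^{1/2}x\|^2\le C\omega(r)$. Therefore
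$$r|\Delta''(\theta)|\le C\omega(r)+C\|V^{1/2}y(\theta)\|^2.$$
Together with (5.1), (5.2) and (3.2), this gives $\int_0^\eta r|\Delta''(\theta_{\pm r})|\,dr\le CD(\eta)$.

Also $|\Delta(\theta)|\le CD(r)$, by (3.4) and Lemma 3.2. The identity $\theta\Delta'(\theta)=\Delta(\theta)+\int_0^\theta z\Delta''(z)\,dz$, taken along $\partial\mathbb D$, then gives $r|\Delta'(\theta)|\le CD(r)$. By the chain rule, Lemma 5.1 applies to $F(r)=c\Delta(\theta_r)$. $\square$

Put $\gamma(t)=\min\{\varepsilon,\sqrt{\varepsilon/t}\}$.

THEOREM 5.3. *For $n\ge1$ there is a decomposition $\phi_n=\phi_n^{(1)}+\phi_n^{(2)}$ such that*
$$\|\phi_n^{(1)}-\hat\nu^n\|_*\le C\gamma(t).\tag{5.3}$$
*If $0<\delta\le1$ and $\zeta$ is a sum of* 12 *independent geometric variables on $\mathbb Z_+$, each with mean $\delta/h$, then*
$$\|\mathbb E(\phi^{(2)}_{n+\zeta})\|_*\le C\varepsilon\delta^{-12}e^{-t}.\tag{5.4}$$

PROOF. 1. The function $\psi_q(\theta)$ is rational, with no singularity in $\{|q|\le1\}\times\mathbb D$. By Cauchy's formula and Lemma 5.2,
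$$\psi_q=\psi+\sum_{k\ge1}d_kq^k,\qquad\|d_k\|_\eta\le CD(\eta)\le C\varepsilon.$$
If $\varepsilon_0$ is small, the map $\lambda\mapsto\psi+\sum_kd_k(-\lambda)^k$ is a contraction of the ball $\|\lambda\|_*\le\frac12$. Let $\lambda$ be its fixed point, and put $\alpha=(1+\sum_kkd_k(-\lambda)^{k-1})^{-1}$. Since $\|\lambda-\psi\|_\eta\le CD(\eta)\|\lambda\|_\eta$, (3.2) gives
$$\|\lambda-\psi\|_\eta\le CD(\eta)\sqrt{\varepsilon D(\eta)},\qquad\|\alpha-1\|_\eta\le CD(\eta).$$

Define $\phi_n^{(1)}=\alpha(1-h\lambda)^n$. Then $\phi_n^{(1)}-\hat\nu^n=\hat\nu^n\Xi$, where
$$\Xi=\alpha\Big(1-\frac{h(\lambda-\psi)}{1-h\psi}\Big)^n-1,\qquad\|\Xi\|_\eta\le C\sqrt{\varepsilon D(\eta)}\,(1+tD(\eta))e^{C\varepsilon tD(\eta)}.$$
Let $N=\lceil t\varepsilon\rceil$. Choose $\eta_j$ with $tD(\eta_j)=j$ for $1\le j<N$, and put $\eta_N=1$ and $\chi_{\eta_0}=0$. The functions $\chi_{\eta_j}-\chi_{\eta_{j-1}}$, $1\le j\le N$, sum to 1. The $j$th vanishes outside an interval $[-\eta,\eta]$ with $D(\eta)\le\min\{\varepsilon,4j/t\}$. By Lemma 3.3, its product with $\hat\nu^n$ has norm at most $Ce^{-cj}$. Thus
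$$\|\hat\nu^n\Xi\|_*\le C\gamma(t)\sum_{j\ge1}j^{3/2}e^{-cj+C\varepsilon j},$$
which proves (5.3) for small $\varepsilon_0$.

2. Let $\mathcal C$ be the circle $|1+hq|=1-h$. On it, $\operatorname{Re}q\le-1$. For $q\in\mathcal C$, choose $p$ as in the proof of Theorem 4.1, and write
$$H_\theta+q=(H_\theta+p)(I-(p-q)G_p(\theta)).$$
The last factor is within $6\rho$ of the normal operator $I-(p-q)\Pi/p$. The eigenvalues of that operator are 1 and $q/p$, and $|q/p|\ge\frac13$. So $G_q(\theta)$ exists and has norm at most $C$ on $\mathcal C\times\mathbb D$.

By continuity from $\theta=0$, the matrix $I-hH_\theta$ has exactly one eigenvalue of modulus greater than $1-h$, counted with multiplicity. For $\theta\in\partial\mathbb D$ it is $1-h\lambda$, by (3.4) and $\psi_{-\lambda}=\lambda$. By (3.6), the function $U_q=\langle1,G_q1\rangle$ has residue $\alpha$ at $q=-\lambda$. Cauchy's formula for $(I-hH_\theta)^n$ gives
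$$\phi_n^{(2)}=\phi_n-\phi_n^{(1)}=\frac1{2\pi i}\oint_{\mathcal C}(1+hq)^n(U_q-1/q)\,dq.\tag{5.5}$$
The term $1/q$ contributes nothing, since 0 lies outside $\mathcal C$.

3. Fix $q\in\mathcal C$, and put $x(\theta)=G_q(\theta)1$. We have $U_q'=-\langle x,Vx\rangle$, $U_q''=2\langle Vx,G_qVx\rangle$ and
$$x(\theta)=x(r)-(\theta-r)G_q(\theta)Vx(r).$$
For $\theta=\theta_{\pm r}$, Lemma 3.2(i) therefore gives
$$|U_q'(\theta)|+r|U_q''(\theta)|\le C|q|^6\|V^{1/2}x(r)\|^2.$$
Let $g^*=\sup_{r\le1}|g_q(r)|$. By (3.6), $|x(r)|\le C(1+g^*)$. Also $x(r)=R_r(1+(1-q)x(r))$. From (4.4), Lemma 3.2(iii) and Theorem 4.1,
$$\int_0^1\|V^{1/2}x(r)\|^2dr\le C|q|^2(\varepsilon+\|g^*\|^2)\le C|q|^4\varepsilon.$$
Since $U_q(0)=1/q$, Lemma 5.1 yields $\|U_q-1/q\|_*\le C|q|^{10}\varepsilon$.

Replacing $n$ by $n+\zeta$ and taking expectations multiplies the integrand in (5.5) by $(1-\delta q)^{-12}$. On $\mathcal C$ we have $|1-\delta q|\ge\delta|q|$, and $\oint_{\mathcal C}|q|^{-2}|dq|\le C$. This proves (5.4). $\square$

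**6. Small changes of time.** A coupling removes the randomization in (5.4) at a cost of order $\varepsilon$. That suffices for a bound which is uniform in time. For a decreasing bound we need the following result.

THEOREM 6.1. *There is an absolute constant $k_1>0$ such that, if $t\ge1/\varepsilon$, $j\in\mathbb Z_+$ and $jh\le t^{-k_1}$, then $\|\phi_{n+j}-\phi_n\|_*\le C/t$.*

PROOF. Put $n'=n+j$ and $s=jh\le1$. Note that $t\ge800$.

1. *A smooth component.* Cut time into consecutive blocks whose lengths are independent copies of $\Gamma$. Call a block empty if it contains no point. Let $\Sigma$ be the time at which the 15th empty block ends.

The first $\lfloor t/2\rfloor$ blocks end by time $n$ except with probability $C/t$. Each is empty with probability at least $1-2\varepsilon$. If two blocks have $k$ blocks between them, the covariance of these events is at most $\rho^k$, by Lemma 3.2(iv). Chebyshev's inequality gives
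$$\mathbb P(\Sigma>n)\le C/t.\tag{6.1}$$
So it suffices to bound $\sum_x|d(x)|$, where
$$d(x)=\mathbb P(W_{n'}=x,\Sigma\le n')-\mathbb P(W_n=x,\Sigma\le n).$$

Let $|1+hq|=1+h/t$, and put $q_1=1+q+hq$. The transform of one block is
$$\mathcal B_\theta=\mathbb E\big((1+hq)^{-\Gamma}(I-hH_\theta)^\Gamma\big)=(1+hq)G_{q_1}(\theta).$$
The contribution of empty blocks to it is $\mathcal B_1$. By the Markov property, $h\sum_{k\ge0}(1+hq)^{-k-1}\mathbb E((1-\theta)^{W_k};\Sigma\le k)$ equals
$$\Phi_q(\theta)=\big\langle1,\{(I-\mathcal B_\theta+\mathcal B_1)^{-1}\mathcal B_1\}^{15}G_q(\theta)1\big\rangle.$$

Entrywise domination gives $\|\mathcal B_\theta-\mathcal B_1\|\le\mathbb E((1+h/t)^{-\Gamma})=(t+h)/(t+1+h)$. So the inverse above has norm at most $t+2$. By (3.3), $\|G_q\|\le t$ and $\|G_{q_1}\|\le1$.

Next, $|q_1|$ is comparable to $1+|q|$. The spectrum of $P_0$ lies in $[0,1]$, and $|z-1|\le2|z-x|$ for $|z|\ge1$ and $x\in[0,1]$. Taking $z=1+hq_1$ gives $\|\mathcal B_1\|\le C/(1+|q|)$. For $G=G_q$ or $G_{q_1}$ and $1\le k\le3$, Lemma 3.2(i) gives
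$$|\theta|^k\|G^{(k)}\|\le k![G]_\theta^{k+1}\le Ct^{2k}(1+|q|)^{4k}.$$
By the product rule, $|\theta^k\Phi_q^{(k)}(\theta)|\le Ct^C(1+|q|)^{-3}$ for $0\le k\le3$.

Now
$$F(r)=\sum_xd(x)e^{i\pi xr}=\frac1{2\pi i}\oint\big((1+hq)^{n'}-(1+hq)^n\big)\Phi_q(\theta_r)\,dq,$$
and the difference of powers has modulus at most $Cs|q|$. Hence $|r^kF^{(k)}(r)|\le Cst^C$ for $|r|\le1$ and $k\le3$.

To estimate the $x$th coefficient of $F$ or $\theta_rF$, where $x\ge2$, split the function by $\chi_{1/x}$. Bound the inner part directly, and integrate the outer part by parts three times. Smaller $x$ are covered by the bound on $F$. We obtain
$$|d(x)|\le\frac{as}{1+x},\qquad|d(x+1)-d(x)|\le\frac{as}{(1+x)^2},\tag{6.2}$$
where $a=t^{k_0}$ and $k_0\ge1$ is absolute. We take $k_1=2k_0+3$.

2. *Dyadic scales.* For $l\ge0$, let $I_l=[2^l,2^{l+1})\cap\mathbb Z$. Put $W'=W_{\lfloor n/2\rfloor}$, $Y=W_{n'}-W_n$ and
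$$p_l=\sum_{i\ge0}2^{-|l-i|/6}\big(\mathbb P(W'\in I_i)+\mathbb P(W_n\in I_i)+\mathbb P(W_{n'}\in I_i)\big).$$
Then $p_l>0$ and $\sum_lp_l\le C$. Call $l$ light if $p_l\le1/(at^2)$. At most $Cat^2$ indices are not light. By (6.2), their intervals and the point 0 contribute at most $Ca^2t^2s\le C/t$ to $\sum|d(x)|$.

For light $l$, define on $\mathbb Z_+$
$$\varphi_l(x)=\operatorname{sgn}(d(x))\min\Big\{1,\frac{2^l|d(x)|}{ap_l^2},\frac{\operatorname{dist}(x,\mathbb Z\setminus I_l)}{2^lp_l^2}\Big\}.$$
This function is supported in $I_l$. By (6.2), it has Lipschitz constant at most $1/(2^lp_l^2)$, and
$$\sum_{x\in I_l}|d(x)|\le\sum_x\varphi_l(x)d(x)+3ap_l^2.$$
Let $\Omega_l$ be the event that $Y>2^lp_l^3$ and that $W_n$ or $W_{n'}$ lies in $I_l$. The Lipschitz bound gives
$$\mathbb E|\varphi_l(W_{n'})-\varphi_l(W_n)|\le p_l^2+2\mathbb P(\Omega_l).$$
At most two of the $\Omega_l$ occur together. Let $\Omega$ be their union over light $l$. Summing, and using (6.1), we get
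$$\sum_x|d(x)|\le C/t+4\mathbb P(\Omega).\tag{6.3}$$

3. *The event $\Omega$.* Let $F_0(y)=\mathbb P(W'\le y)$. On $\Omega_l$ we have $W'<2^{l+1}$. By the definition of $p_l$, it follows that on this event
$$F_0(W')-F_0(Y)\le\mathbb P(2^lp_l^3<W'<2^{l+1})\le p_l(2p_l^{-3})^{1/6}\le1/t.$$
Split $\Omega$ according to the value $i$ of $\lfloor tF_0(Y)\rfloor$. On the $i$th part, $Y>0$ and $F_0(W')\le(i+2)/t$. The latter event has probability at most $(i+2)/t$. By C1, an event determined by $W'$ and one determined by $Y$ have covariance at most $e^{-t}$. Consequently,
$$\mathbb P(\Omega)\le\mathbb E(F_0(Y);Y>0)+2/t+(t+1)e^{-t}.\tag{6.4}$$

Fix $y\ge1$ and put $r=1/(2y)$. By (3.1) and the spectral gap, every real $f$ satisfies
$$\|f\|^2=\mu(f)^2+\|Qf\|^2\le\Big(\frac1{\psi(r)}+\frac1{400}\Big)\langle f,H_rf\rangle.$$
So the eigenvalues of $H_r$ are at least $\psi(r)/2$, and
$$F_0(y)\le2\phi_{\lfloor n/2\rfloor}(r)\le2e^{-ct\psi(r)}.$$
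On the other hand, $\mathbb P(\Gamma\ge j)\ge e^{-1}$. By Lemma 3.2(iii) and stationarity,
$$2\psi(r)\ge\mathbb E(1-(1-r)^{W_\Gamma})\ge c\,\mathbb P(Y\ge y).$$
Write $v(y)=\mathbb P(Y\ge y)$. Since $\mathbb P(v(Y)\le u)\le u$ for all $u\ge0$,
$$\mathbb E(F_0(Y);Y>0)\le2\mathbb E(e^{-ctv(Y)})\le C/t.$$
Together with (6.3) and (6.4), this proves the theorem. $\square$

**7. The error bounds.** We return to general state spaces and drop the assumption on $\varepsilon$.

THEOREM 7.1. *There are absolute constants $C,c_0>0$ with the following property. Let a stationary MRPP satisfy* C0 *and* C1, *and let $\nu,\pi$ be as in Theorem* 3.1. *If $\tau<c_0m$, then*
$$d_{\rm TV}(\mathscr L(W_n),\nu^{*n})\le\frac{C\tau}{\sqrt{m(m+n)}}\qquad\forall n\in\mathbb Z_+.\tag{7.1}$$
*For all values of $\tau$ and $m$,*
$$d_{\rm TV}(\mathscr L(W_n),{\rm POIS}(n\pi))\le\frac{C\tau}m\qquad\forall n\in\mathbb Z_+.\tag{7.2}$$

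PROOF. Take $c_0=\varepsilon_0/400$. Assume first that $S$ is finite, $\tau<c_0m$ and $n\ge1$. For $\zeta$ as in Theorem 5.3,
$$\mathbb E\|\hat\nu^{n+\zeta}-\hat\nu^n\|_*\le2h\varepsilon\,\mathbb E(\zeta)=24\varepsilon\delta.$$
Since $\gamma$ is nonincreasing, that theorem gives
$$\|\phi_n-\hat\nu^n\|_*\le\mathbb E\|\phi_{n+\zeta}-\phi_n\|_*+C\gamma(t)+C\varepsilon\delta^{-12}e^{-t}+24\varepsilon\delta.$$

If $t\le1/\varepsilon$, take $\delta=1$. The first term is at most $24\mathbb P(W_\Gamma>0)\le48\varepsilon$, and $\gamma(t)=\varepsilon$.

If $t>1/\varepsilon$, take $\delta=t^{-k_1-1}$. Then $\mathbb P(h\zeta>t^{-k_1})\le12/t$, so the first term is at most $C/t$ by Theorem 6.1. The last two terms are also at most $C/t$, and $1/t\le\gamma(t)$.

In both cases the total is at most $C\gamma(t)$. Since $\gamma(t)=400\tau\min\{1/m,1/\sqrt{mn}\}$, this is (7.1).

For general $S$, let $E$ be conditional expectation with respect to a finite measurable partition. The operators $EP_0E$ and $EP_1E$ define a finite-state MRPP satisfying C0 and C1 with the same $\tau$. Along the directed set of partitions, $E\to I$ strongly. Hence $\phi_n(\theta)$ and the minimum in (3.1) converge to their counterparts for the original process. So do $\mathscr L(W_n)$, $\nu$ and $m$, and (7.1) passes to the limit.

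The binomial distribution with parameters $(n,p)$ is within total variation distance $p$ of the Poisson distribution with mean $np$ [Barbour and Hall (1984)]. So $d_{\rm TV}(\nu^{*n},{\rm POIS}(n\pi))\le1/m$, and (7.2) follows when $\tau<c_0m$. Otherwise it holds trivially, with $C\ge1/c_0$. $\square$

We next pass to continuous time. Let $X$ be a jointly measurable stationary reversible Markov process. Assume that its transition semigroup $T_u$ is strongly continuous on $L^2(\mu)$ and satisfies $\|T_u-\Pi\|\le e^{-u/\tau}$ for all $u\ge0$. Let $w\ge0$ be bounded and measurable, with $\mu(w)>0$. Put $A_t=\int_0^tw(X_u)\,du$. Let $N_t$ be the number of points in $(0,t]$ of the Cox process with intensity $w(X_u)$.

In this setting, let $\sigma$ be the spectral measure at $\sqrt w$ of
$$M=\sqrt w\int_0^\infty(T_u-\Pi)\,du\,\sqrt w.$$
The proof of Theorem 3.1, with the generator in place of $P-I$ and the Feynman–Kac formula, gives for $\theta>0$
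$$\Psi(\theta):=\int\frac{\theta\,\sigma(ds)}{1+\theta s}=\Big(\int_0^\infty\mathbb E(e^{-\theta A_t})\,dt\Big)^{-1}=\min_{\mu(f)=1}\{\mathcal E(f)+\theta\mu(wf^2)\},\tag{7.3}$$
where $\mathcal E$ is the Dirichlet form.

THEOREM 7.2. *Consider either of the two cases*
$$Y_t=N_t,\quad\pi=\int{\rm Ge}_s\frac{\sigma(ds)}{1+s};\qquad\qquad Y_t=A_t,\quad\pi(dx)=\Big(\int s^{-2}e^{-x/s}\sigma(ds)\Big)dx.$$
*Let $m=\mathbb E(\inf\{t:Y_t>0\})$, and assume $m>0$. Then $\pi$ has mass $1/m$, and $d_{\rm TV}(\mathscr L(Y_t),{\rm POIS}(t\pi))\le C\tau/m$ for all $t\ge0$. If $\tau<c_0m$, then*
$$d_{\rm TV}(\mathscr L(Y_t),{\rm POIS}(t\pi))\le\frac{C\tau}{\sqrt{m(m+t)}}\qquad\forall t\ge0.\tag{7.4}$$

PROOF. By (7.3), $1/m$ equals $\Psi(1)$ in the first case and $\Psi(\infty)=\int s^{-1}\sigma(ds)$ in the second. This identifies the mass of $\pi$. As before, only (7.4) needs proof.

For small $\delta>0$, the kernels
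$$P_1=T_{\delta/2}(\delta w)T_{\delta/2},\qquad P_0=T_{\delta/2}(1-\delta w)T_{\delta/2}$$
satisfy C0, and C1 holds with $\tau_\delta=(1-e^{-\delta/\tau})^{-1}$. In Theorem 3.1 take $L=\sqrt{\delta w}\,T_{\delta/2}$. The resulting operator is $\delta\sqrt w\sum_{k\ge1}(T_{k\delta}-\Pi)\sqrt w$, which tends to $M$ in norm as $\delta\to0$. Hence $(1-\hat\nu_\delta)/\delta\to\Psi$, $\delta m_\delta\to1/\Psi(1)$ and $\delta\tau_\delta\to\tau$.

By strong continuity, $\delta\sum_{1\le k\le t/\delta}w(X_{k\delta})\to A_t$ in $L^2$. So the generating function of $W_{\lfloor t/\delta\rfloor}$, which is $\mathbb E\prod_{1\le k\le t/\delta}(1-\theta\delta w(X_{k\delta}))$, tends to that of $N_t$. Now (7.1) gives (7.4) for $N_t$.

For $A_t$, apply this result to the intensity $kw$ and divide the counts by $k$. The mean time to the first point is $1/\Psi(k)\ge m$. As $k\to\infty$, the scaled count converges in distribution to $A_t$. The scaled approximating distribution has Laplace transform
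$$\exp\{-t\Psi(k(1-e^{-\theta/k}))\}\to e^{-t\Psi(\theta)},$$
so it converges to ${\rm POIS}(t\pi)$. Total variation distance is lower semicontinuous under weak convergence. $\square$

**8. Application to visit counts and occupation times.** A Markov kernel $K$ is called lazy if $K=(I+K')/2$ for a Markov kernel $K'$.

THEOREM 8.1. *Let $\{X_k\}$ be a stationary reversible Markov chain with lazy kernel $K$ and spectral gap at least $1/\tau$, where $\tau\ge1$. Let $\mu(B)>0$, $W_n=\sum_{k=1}^n1_B(X_k)$ and $m=\mathbb E(\min\{k\ge1:X_k\in B\})$. Then the conclusions of Theorem* 7.1 *hold, with $\sigma$ the spectral measure of $1_B\sum_{k\ge1}(K^k-\Pi)1_B$ at $1_B$.*

PROOF. Give $S\times S$ the symmetric measure $\mu(dx)K'(x,dx')$, and put $Jf(x,x')=(f(x)+f(x'))/2$. Both $J$ and $J^*$ are given by Markov kernels, and $J^*J=K$. On $S\times S$ take
$$P_1=J1_BJ^*,\qquad P_0=J1_{B^c}J^*.$$
These satisfy C0. They satisfy C1 because $\|JJ^*-\Pi\|=\|K-\Pi\|$. The resulting sequence $\{\xi_k\}$ has the law of $\{1_B(X_k)\}$. Apply Theorem 7.1 with $L=1_BJ^*$. $\square$

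REMARK 8.1. Consider heat-bath dynamics for a spin system on $\mathbb Z^d$, with each site updated at rate 1 and spectral gap $1/\tau$. An example is the Ising model at high temperature. Let $B$ be any event depending on $k$ sites, with $0<\mu(B)\le\frac12$, and let $w=1_B$. The function $f=1_{B^c}/\mu(B^c)$ in (7.3) gives $1/m\le4k\mu(B)$. Hence
$$\sup_{t\ge0}d_{\rm TV}(\mathscr L(A_t),{\rm POIS}(t\pi))\le C\tau k\mu(B).$$
Even for independent spins, the transition laws of this process are singular with respect to $\mu$, so it is not Harris recurrent.

REMARK 8.2. The order of (7.4) cannot be improved for this approximation. Let $X$ jump from 0 to 1 at rate $a$ and back at rate $b=1-a$, and let $w=1_{\{1\}}$. Then $\tau=1$, $m=b/a$ and $\Psi(\theta)=a\theta/(1+b\theta)$. At $t=m/2$, the atoms at 0 differ by $e^{-1/2}-be^{-b/2}\ge a/4$.

For large $t$ and small $\theta$, we have $\mathbb E(e^{-\theta A_t})=(1+O(\theta^2))e^{-t\lambda}+O(e^{-t/2})$. Here $\lambda$ is the small root of $\lambda^2-(1+\theta)\lambda+a\theta=0$, and $\lambda-\Psi=-a^2b\theta^3+O(\theta^4)$. Evaluating at $\theta=i/\sqrt{abt}$ gives
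$$\liminf_{t\to\infty}\sqrt{mt}\;d_{\rm TV}(\mathscr L(A_t),{\rm POIS}(t\pi))\ge\frac1{2e}.$$

Finally, fast relaxation in $L^2$ is not sufficient without reversibility.

THEOREM 8.2. *There is an absolute constant $c>0$ with the following property. For every integer $t\ge4$, there are a stationary Markov process with $\|T_u-\Pi\|\le2e^{-cu}$ for all $u\ge0$, and a set $B$ with mean hitting time at least $t/2$, such that the occupation time $A_t$ of $B$ is at total variation distance at least $c$ from every ${\rm POIS}(\pi)$.*

PROOF. The process has two independent components. The first takes values in $\{\partial\}\cup[0,\infty)$. It is sent to $\partial$ at rate 1, moves from $\partial$ to 0 at rate $1/t$, and increases at unit speed on $[0,\infty)$. Its centered semigroup has norm at most $2e^{-u}$ on $L^\infty$ and at most 2 on $L^1$, hence at most $2e^{-u/2}$ on $L^2$. The second is the rate 1 walk on an $N$-vertex graph from a fixed family of 3-regular expanders. So the product has the required decay.

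Choose numbers $a_y\in[1,2]$, indexed by the vertices, which together with 1 are linearly independent over the rationals. Let $B=\{(x,y):0\le x<a_y\}$. The first component starts at $\partial$ with probability at least $\frac12$, so the mean hitting time is at least $t/2$.

Consider paths which start at $\partial$ and never leave it. Consider also paths which leave it once, before time $t-2$, and make no jump in the next two time units. These show that, with $c_1=e^{-5}/4$,
$$\mathbb P(A_t=0)\ge c_1,\qquad\mathbb P(A_t=a_y)\ge c_1/N\quad\forall y.$$
Let $F$ be the set of sums $a_y+a_{y'}$ for which $y,y'$ have graph distance greater than $k$. For fixed $k$ and large $N$, $\mathscr L(A_t)^{*2}(F)\ge c_1^2/2$.

The variable $A_t$ is an integer combination of $t$, the $a_y$ of visited vertices, the jump times and, if it is not $\partial$, the initial value of the first component. The last two kinds of variables are jointly absolutely continuous, given the number and types of the jumps and the vertices visited. So, almost surely, $A_t\in F$ forces their coefficients to vanish, and then two visited vertices have distance greater than $k$. Thus $\mathbb P(A_t\in F)\to0$ as $k\to\infty$, uniformly in $N$.

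Every compound Poisson distribution $\beta={\rm POIS}(\pi)$ satisfies
$$\beta\{0\}\,(\beta^{*2}(F))^2\le\beta(F).$$
Indeed, if $\pi$ has finite mass $l$, then $\beta\{0\}=e^{-l}$, and the likelihood ratio of the Poisson laws with means $2l$ and $l$ has second moment $e^l$. The inequality is then Cauchy–Schwarz. If the mass is infinite, $\beta\{0\}=0$.

Writing $d=d_{\rm TV}(\mathscr L(A_t),\beta)$, we conclude that
$$(c_1-d)_+\,(c_1^2/2-2d)_+^2\le d+\mathbb P(A_t\in F).$$
Choosing first $k$ and then $N$ large gives $d\ge c$. $\square$
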